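\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
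\numberwithin{equation}{section}

\begin{document}
\title[Quantum K-theory of classical flag varieties]{Quantum K-theory of classical flag varieties from Yang--Baxter and reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 82B23; Secondary 14M15, 14N15, 81R12}

\begin{abstract}
Gorbounov, Korff and Mihalcea identified the transfer matrix of a five-vertex model with multiplication by a $\lambda_y$ class in the equivariant quantum K-ring of a Grassmannian, and the entries of its monodromy matrix with convolutions. We extend both statements to all flag varieties $G/P$ of types A, B, C and D. In type A, quantum multiplication by the $\lambda_y$ class of the $k$th dual quotient bundle is a twisted trace over a $k$th exterior power, and every entry of the corresponding monodromy matrix is an explicit expression in push-pull operators. In the other types we use double-row transfer matrices of an open spin chain. We prove that they are regular in the five-vertex limit, where they become quantum multiplication by the $\lambda_y$ classes of the isotropic tautological bundles. We also realize the generators of the reflection algebra as convolutions.
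\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Quantum K-rings of flag varieties are tied to several integrable systems, among them the difference Toda lattice \cite{GL} and the XXZ chain with its five-vertex limit \cite{GK,KPSZ}. Many results of this kind compare presentations of rings, or spectra. A finer problem is to compare operators, with the spin basis of the chain matched to the Schubert basis.

For Grassmannians this was done by Gorbounov, Korff and Mihalcea \cite[Theorem 1.1]{GKM}. They proved that the twisted trace of the five-vertex monodromy matrix is quantum multiplication by $\lambda_y(\cQ^\vee)$, and that the off-diagonal entries are convolutions. They used this to compute structure constants in \cite{GKM2}, and they proposed in \cite{GKM} that the correspondence should extend to other flag manifolds.

Parts of this picture are known in type A. The Bethe ansatz equations give a presentation of the quantum K-ring of any partial flag variety \cite{HK}, and Guo \cite{Guo} derived these equations from a colored five-vertex model. Equivariant Pieri rules were proved by Fan, Guo, Li and Xiong \cite{FGLX} and, for complete flags, by Naito, Nguyen Duc and Sagaki \cite{NNS}.

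In this paper we establish the correspondence between operators for every $G/P$ of classical type. The table summarizes it.

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Geometry & Type A & Types B, C, D\\ \hline\hline
Schubert classes & spin basis, closed chain & spin basis, open chain\\
left Weyl group action & $R$-matrix & $R$-matrix and right boundary\\
Seidel product & twisted rotation & left boundary\\
convolutions & monodromy matrix & double-row monodromy matrix\\
products by $\lambda_y$ classes & fused transfer matrices & fused double-row transfer matrices\\ \hline
\end{tabular}
\end{center}

\subsection{Statement of results}
We begin with type A. Fix $N\ge2$ and let $\cX_n$ be the variety of all chains $0=V_0\subseteq V_1\subseteq\dots\subseteq V_N=\C^n$. Its components are the flag varieties $\mathrm{Fl}(d_1,\dots,d_{N-1};n)$, with tautological bundles $\cS_k$ and $\cQ_k=\C^n/\cS_k$. The Schubert basis identifies $\K_\T(\cX_n)$ with the state space of a chain of $n$ sites and $N$ colors.

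Let $F_i$ and $E_i$ be the push-pull operators which respectively raise and lower $\dim V_i$ by one and keep the other subspaces fixed. Let $\Pi_i$ be the projection onto the components where $V_i=V_{i-1}$. For $1\le k<N$, Section~\ref{sec:YB} defines a monodromy matrix $(t_{IJ}(y))$ indexed by the $k$-subsets of $[N]=\{1,\dots,N\}$. For $k=1$ its entries are the generators of the Yang--Baxter algebra, and in general they are limits of quantum minors.

Write $I^{+i}$ for the $k$-subset obtained from $I$ by replacing $i$ with $i+1$, and $I^{-i}$ for the one obtained by replacing $i+1$ with $i$. An entry with an undefined index is zero. The symbol $\one$ is $1$ if the condition in its subscript holds and $0$ otherwise.

\begin{thm}\label{thm:A} Let $1\le k<N$.
\begin{enumerate}
\item If $0<d_1<\dots<d_{N-1}<n$, then on $\QK_\T(\mathrm{Fl}(d_1,\dots,d_{N-1};n))$,
\[ \sum_{|I|=k}\ \prod_{j=1}^{N-1}q_j^{\,\min(j,k)-|I\cap[j]|}\ t_{II}(y)=\lambda_y(\cQ_k^\vee)\star{}. \]
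\item All entries are convolutions. On $\K_\T(\cX_n)$, the entry $t_{[k],[k]}$ is classical multiplication by $\lambda_y(\cQ_k^\vee)$. The others are determined by the following formulae, valid whenever the left side is defined:
\begin{align}
t_{I^{+i},J}&=\one_{i\ge k}\,t_{IJ}F_i-F_i\,t_{IJ}+t_{I,J^{-i}}\,\Pi_{i+1},\label{eq:recF}\\
t_{I,J^{+i}}&=E_i\,t_{IJ}-\one_{i<k}\,t_{IJ}E_i+\Pi_i\,t_{I^{-i},J}.\label{eq:recE}
\end{align}
\end{enumerate}
\end{thm}

The case $N=2$ recovers \cite[Theorem 1.1]{GKM}. Part (1) writes each Schubert coefficient as one product of local weights. For complete flags, a product formula for the same coefficients, up to duality and a change of variables, is the main theorem of \cite{FGLX}. What is new in type A is the identification with fused transfer matrices, together with part (2).

Now let $X$ be the variety of isotropic flags $V_1\subset\dots\subset V_r$ of dimensions $0<d_1<\dots<d_r\le n$, in type $B_n$, $C_n$ or $D_n$. In type D we require $d_r\ne n-1$, and $X$ has two components if $d_r=n$. Every $G/P$ of these types is a component of such an $X$. We call every $k\in[r]$ \emph{admissible}, with one exception: in type D with $d_{r-1}=n-1$ we omit $k=r$. In that case $V_r$ is redundant, since $V_{r-1}$ determines it on each component.

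Section~\ref{sec:refl} attaches to $X$ an open XXZ chain with $N\in\{2r,2r+1\}$ colors and parameter $\hbar$. It has a double-row transfer matrix $\bt_k(y)$, which is a trace over the $k$th exterior power of the color space. At $\hbar=0$ and $k=1$, the entries $b_{ij}(z)$ of its double-row monodromy matrix generate the action of the reflection algebra.

To describe these entries, let $\cX_n$ be the disjoint union of the isotropic flag varieties with $0\le d_1\le\dots\le d_r\le n$, where $d_r=n$ if $N$ is even. Add a hyperbolic plane on which $\C^*$ acts with weights $z^{\pm1}$. The fixed locus in $\cX_{n+1}$ consists of $N$ copies of $\cX_n$. Let $Z_i\subset\cX_n\times\cX_{n+1}$ be the closure of the graph of the limit map $z\to0$ onto the $i$th copy. Let $\pi_i,\mu_i$ be its two projections, and let $\mathcal I_i$ be the ideal sheaf of the complement of the graph. Put $\bar\jmath=N+1-j$.

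\begin{thm}\label{thm:BCD} The following hold in types B, C and D.
\begin{enumerate}
\item For every admissible $k$, the matrix $\bt_k(y)$ is regular at $\hbar=0$, and on $\QK_\T(X)$,
\[ \bt_k(y)\big|_{\hbar=0}=\lambda_y(\cS_k)\star{}. \]
\item For $\kappa\in\K_\T(\cX_n)$ we have $b_{ij}(z)\kappa=\pi_{i*}\bigl([\mathcal I_i]\cdot\mu_i^*\,\mu_{\bar\jmath*}\,\pi_{\bar\jmath}^*\,\kappa\bigr)$.
\end{enumerate}
\end{thm}

The description of Bethe vectors as quantized fixed points in \cite{GKM} then extends as well. Below, $(\,,\,)$ is the quantum K-pairing.

\begin{cor}\label{cor:bethe}
For every classical $G/P$, the transfer matrices at $\hbar=0$ have a unique joint eigenbasis $\{\mathbf e^q_\ba\}$ over $\mathrm{Frac}(\K_\T(\mathrm{pt}))[\![q]\!]$ with $(1,\mathbf e^q_\ba)=1$. It is orthogonal and reduces modulo $q$ to the basis of fixed point classes. Each map $\kappa\mapsto(\kappa,\mathbf e^q_\ba)$ is a ring homomorphism.
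\end{cor}

The proof in \cite{GKM} combines Weyl group equivariance with the `quantum equals classical' theorem for Grassmannians. We keep the first ingredient and replace the second by the Seidel product formula of Ikeda, Kouno and Naito \cite{IKN}. It implies that an operator with affine Weyl group symmetry is determined by a single matrix entry. Affine symmetry also underlies the recursions in \cite{FGLX}. In type A the required entry is immediate. In the other types it is a large sum, and the main work is to show that only one term survives at $\hbar=0$.

The exceptional types are not treated. In types B, C and D the limit is taken after the trace, because the left boundary matrix can have poles, and we do not claim a cancellation-free rule there.

\section{Preliminaries}

\subsection{Notation and conventions}
Elements of $[N]$ are called letters, and $\bar a=N+1-a$. For $J\subseteq[N]$ we write $J_{>a}$ for the \emph{number} of elements of $J$ greater than $a$, and similarly for other inequalities. We put $x_+=\max(x,0)$. Let $\V$ be free with basis $v_1,\dots,v_N$; scalars are extended as needed. A word $\ba=a_1\cdots a_n$ gives the spin vector $v_\ba=v_{a_1}\otimes\dots\otimes v_{a_n}$.

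The group $G$ is $\mathrm{GL}_n$, $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm O_{2n}$, with $n\ge2$, and $n\ge3$ in type D. Its diagonal torus $\T$ acts on the basis vector $f_p$ by $\ve_p$. Outside type A it acts on the dual vector $f_{-p}$ by $\ve_p^{-1}$. Let $B,B^-$ be the standard opposite Borel subgroups of the identity component. The group $W$ consists of permutations in type A and of all signed permutations otherwise. Its generator $s_n$ inverts $\ve_n$ and replaces the last letter $a_n$ by $\bar a_n$. Outside type A we put $o=r+1$ and
\[ N=\begin{cases}2r&\text{in types B and D with }d_r=n,\\ 2r+1&\text{otherwise.}\end{cases} \]

\subsection{Schubert classes and the left Weyl group action}
The $\T$-fixed points of $\cX_n$ are indexed by words. At the point $\ba$, the space $V_j$ is spanned by the $f_p$ with $a_p\le j$ and, outside type A, the $f_{-p}$ with $\bar a_p\le j$. Let $\cO_\ba$ be the class of the closure of its $B^-$-orbit. We identify $\K_\T(\cX_n)$ with $\V^{\otimes n}$ by $\cO_\ba=v_\ba$.

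On each flag variety, the \emph{base word} $\ba^\circ$ labels the flag $V_j=\langle f_1,\dots,f_{d_j}\rangle$. It is weakly increasing, and outside type A its letters satisfy $a\le\bar a$. The class $\cO_{\ba^\circ}$ is the unit of its component. The restriction of any class to the base point equals its coefficient of $\cO_{\ba^\circ}$.

The group $W$ acts by ring automorphisms which twist the scalars. By \cite{MNS},
\begin{equation}\label{eq:left}
\bs_i\cO_\ba=\begin{cases}\alpha_i\cO_\ba+(1-\alpha_i)\cO_{s_i\ba}&\text{if }a_i>a_{i+1},\\ \cO_\ba&\text{otherwise.}\end{cases}
\end{equation}
Here $\alpha_i=\ve_i/\ve_{i+1}$ for $i<n$. For $i=n$ we put $a_{n+1}=\bar a_n$, with $\alpha_n=\ve_n$ in type B and $\alpha_n=\ve_n^2$ in type C. In type D the element $s_n$ normalizes $B^-$, so instead $\bs_n\cO_\ba=\cO_{s_n\ba}$.

The group $W$ is transitive on the fixed points of each flag variety, so the localization theorem gives the following.

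\begin{lemma}\label{lem:loc}
A $W$-equivariant $\K_\T(\mathrm{pt})$-linear map from $\K_\T(\cX_n)$ to a free module is determined by its value on one fixed point class in each flag variety. A $W$-invariant class, or a $W$-equivariant map into $\K_\T(\cX_n)$, is determined by its restrictions to the base points.
\end{lemma}

\section{Quantum K-theory and affine symmetry}
Let $X$ be a flag variety as in part (1) of either theorem. We use the polynomial version of $\QK_\T(X)$ \cite{ACT}. The group $W$ acts on it by $q$-linear ring automorphisms \cite{MNS}. If $X$ has two components, we take the product of their rings and identify their quantum parameters through $s_n$.

Introduce variables $\xi_1,\dots,\xi_N$. Outside type A impose $\xi_{\bar a}=\xi_a^{-1}$, and $\xi_o=1$ if $N$ is odd. For $\beta=(\beta_1,\dots,\beta_n)$ in the coroot lattice put $q^\beta=\prod_p\xi_{a^\circ_p}^{\beta_p}$. This sends the coroots of the Levi subgroup to $1$ and keeps the quantum parameters algebraically independent. In type A, $q_j=\xi_j/\xi_{j+1}$. We work over $\F=\Q(\ve,\xi,y)$.

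\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{IKN}}]\label{thm:IKN}
Let $\varpi^\vee$ be the fundamental coweight of a cominuscule node of a simple group, and let $v$ be the shortest element of the Weyl group with $v\varpi^\vee=w_0\varpi^\vee$. For every parabolic subgroup $P$, in $\QK_\T(G/P)$,
\[ \cO_{v}\star v(\cO_w)=q^{\varpi^\vee-w^{-1}\varpi^\vee}\cO_{vw}, \]
where $\cO_w$ is the class of $\overline{B^-wP/P}$.
\end{thm}

We use the first node in types A, B and D, and obtain a semilinear operator $\br$ with
\begin{align}
\br\,\cO_\ba&=\xi_1\xi_{a_1}^{-1}\cO_{a_2\cdots a_na_1},&&\ve_p\mapsto\ve_{p-1}\ (p\bmod n)&&\text{in type A},\label{eq:rhoA}\\
\br\,\cO_\ba&=\xi_1\xi_{a_1}^{-1}\cO_{\bar a_1a_2\cdots a_n},&&\ve_1\mapsto\ve_1^{-1}&&\text{in types B, D}.\label{eq:rhoBD}
\end{align}
In type D the element $v$ changes the first and last signs. There we have transported the formula to the second component, if any, by $\bs_n$, and then composed with $\bs_n$.

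In type C the last node gives the operator $\mathbf S\,\cO_\ba=\prod_{a_p>o}\xi_{a_p}^{-1}\,\cO_{\bar a_n\cdots\bar a_1}$, with $\ve_p\mapsto\ve_{n+1-p}^{-1}$. We put $\br=\mathbf S^{-1}\bs_n\mathbf S$. It inverts $\ve_1$, and
\begin{equation}\label{eq:rhoC}
\br\,\cO_\ba=\begin{cases}\ve_1^{-2}\cO_\ba+(1-\ve_1^{-2})\,\xi_{a_1}^{-1}\cO_{\bar a_1a_2\cdots a_n}&\text{if }a_1<\bar a_1,\\ \cO_\ba&\text{otherwise.}\end{cases}
\end{equation}
In every type, $\br(\kappa)=\br(1)\star w(\kappa)$ for a fixed $w\in W$.

\begin{prop}\label{prop:rigid}
Let $\Theta$ be an $\F$-linear endomorphism of $\QK_\T(X)\otimes\F$ which preserves the components of $X$ and commutes with $W$ and $\br$. Then $\Theta$ is quantum multiplication by a $W$-invariant class. The restriction of this class to the base point is the $(\ba^\circ,\ba^\circ)$ entry of $\Theta$, and this entry determines $\Theta$.
\end{prop}

\begin{proof}
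Let $\mathcal A$ be the subalgebra of classes $\kappa$ such that $\kappa\star$ commutes with $\Theta$. It is $W$-stable and contains $\cO_{\ba^\circ}$ and $\br(1)$, so it is also $\br$-stable. By \eqref{eq:left} and the formulae for $\br$, the set of words with $\cO_\ba\in\mathcal A$ is closed under these moves:
\begin{itemize}
\item exchange adjacent letters with $a_p>a_{p+1}$;
\item in type A, rotate the word;
\item in the other types, bar $a_n$ if $a_n>\bar a_n$, or bar $a_1$ if $a_1<\bar a_1$.
\end{itemize}
The moves lead from any word to any other in its $W$-orbit; compare \cite[Lemma 6.12]{LNSSS}. Indeed, choose a letter $a$ which is largest in type A, or has $\max(a,\bar a)$ largest otherwise. It can be carried to any position, barred or not outside type A, without disturbing the other letters. Hence every move on the word with this letter deleted can be lifted, and we conclude by induction on $n$.

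Thus $\mathcal A$ is the whole ring and $\Theta=\Theta(1)\star{}$. Lemma~\ref{lem:loc} gives the rest.
\end{proof}

\section{The Yang--Baxter algebra}\label{sec:YB}

\subsection{Definitions}
Define $H\in\End(\V\otimes\V)$ and the $R$-matrix by
\[ H(v_a\otimes v_c)=\begin{cases}v_c\otimes v_a&a\ge c,\\ \hbar\,v_c\otimes v_a+(1-\hbar)\,v_a\otimes v_c&a<c,\end{cases}
\qquad \check R(x)=(1-x)H+(1-\hbar)x. \]
A subscript $i$ indicates action on the factors $i,i+1$. The $H_i$ satisfy the braid relations and $(H_i-1)(H_i+\hbar)=0$. Hence \cite{Ji}
\begin{equation}\label{eq:YBE}
\check R_1(x)\check R_2(xx')\check R_1(x')=\check R_2(x')\check R_1(xx')\check R_2(x).
\end{equation}
At $\hbar=0$ this is the colored five-vertex model (compare \cite{Guo}), and for $N=2$ it is the model of \cite{GKM}. We call a term of $\check R$ a \emph{pass} if it interchanges the two letters, and a \emph{stay} if it leaves them in place.

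Think of each tensor factor as a strand carrying a parameter. A crossing of adjacent strands, with parameters $w$ on the left and $w'$ on the right, acts by $\check R(w'/w)$. By \eqref{eq:YBE}, the operator of a reduced word depends only on the permutation.

Let $\sigma_i$ be the action of $s_i$ on scalars and put $\bs_i^\hbar=\sigma_i\check R_i(\ve_{i+1}/\ve_i)$ for $i<n$. At $\hbar=0$ this is the operator \eqref{eq:left}.

\subsection{Exterior powers}
We use the fusion procedure of \cite{KRS}. The space $\Lambda=\bigcap_i\ker\check R_i(\hbar)\subset\V^{\otimes k}$ consists of the usual antisymmetric tensors. It has a basis $e_J$, $|J|=k$, where $e_J$ contains the increasing word with coefficient $1$.

\begin{lemma}\label{lem:L}
The operator $\check R_k(x)\check R_{k-1}(x\hbar^{-1})\cdots\check R_1(x\hbar^{1-k})$ maps $\V\otimes\Lambda$ to $\Lambda\otimes\V$. There it equals $\prod_{m=1}^{k-1}(1-x\hbar^{-m})\,L(x)$, where $L(x)$ is as follows. The coefficient of $e_I\otimes v_b$ in $L(x)(v_a\otimes e_J)$ vanishes unless $I+\{b\}=J+\{a\}$ as multisets, and then it is
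\begin{equation}\label{eq:L}
\hbar^{I_{>a}}\cdot\begin{cases}1-\hbar^{\one_{a\in J}}x&a=b,\\ (-1)^{\#}(1-\hbar)\,x^{\one_{b<a}}&a\ne b.\end{cases}
\end{equation}
Here $\#$ is the number of elements of $J$ strictly between $a$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:YBE}, a factor $\check R_i(\hbar)$ on the left of the product can be moved to the right, where it becomes $\check R_{i+1}(\hbar)$. This proves the first claim.

We may therefore read the coefficient from any one ordering of $I$. If $a\notin I$, all $k$ vertices are passes. If $a\in I$, order $I$ with $a$ last. Then the first $k-1$ vertices are passes, and the last vertex has input and output $(a,b)$. In both cases there is one configuration, and its weight gives \eqref{eq:L}.
\end{proof}

Moving $\Lambda$ from right to left across the $n$ sites gives the monodromy matrix
\[ T(z)=L_1(z/\ve_1)\cdots L_n(z/\ve_n),\qquad T(z)(v\otimes e_J)=\sum_Ie_I\otimes T_{IJ}(z)v. \]
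By \eqref{eq:YBE}, its entries commute with $\bs^\hbar_1,\dots,\bs^\hbar_{n-1}$.

\subsection{The five-vertex limit}
We have $I_{>a}\ge(k-a)_+$, with equality exactly when $[a]\subseteq I$ or $I\subseteq[a]$. Put $\Delta v_\ba=\sum_p(k-a_p)_+\,v_\ba$ and define
\[ t_{IJ}(y)=\bigl(T_{IJ}(-y)\,\hbar^{-\Delta}\bigr)\big|_{\hbar=0}. \]
These operators commute with $W$. Their matrix entries are products over the sites. At site $p$, a vertex $(a,J)\to(I,b)$ has weight zero unless $[a]\subseteq I$ or $I\subseteq[a]$. In that case its weight is
\begin{equation}\label{eq:weights}
\begin{array}{c|c|c|c}
a=b\in J&a=b\notin J&b<a&b>a\\ \hline
1&1+y/\ve_p&-(-1)^{\#}y/\ve_p&(-1)^{\#}
\end{array}
\end{equation}

\section{Convolutions; proof of the main theorem in type A}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Put $\xi_I=\prod_{i\in I}\xi_i$. The operator in question is $\Theta=\sum_I\xi_{[k]}\xi_I^{-1}t_{II}$, and it commutes with $W$. A term of $\Theta$ taking $\ba$ to $\mathbf b$ is a cyclic sequence $I_0,I_1,\dots,I_n=I_0$ with $I_{p-1}+\{b_p\}=I_p+\{a_p\}$. Rotation is a bijection on these sequences which preserves the vertex weights, up to the shift of the $\ve_p$. Since $\xi_{I_0}\xi_{b_1}=\xi_{I_1}\xi_{a_1}$, the operator $\Theta$ commutes with \eqref{eq:rhoA}.

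In a diagonal entry all $I_p$ are equal. The letter $k$ occurs in $\ba^\circ$, and this forces $I_p=[k]$. So the $(\ba^\circ,\ba^\circ)$ entry is $\prod_{p>d_k}(1+y/\ve_p)$. This is the restriction of $\lambda_y(\cQ_k^\vee)$ to the base point, and Proposition~\ref{prop:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The Schubert point of a component is its weakly decreasing word. Reading it from the right, the state $[k]$ first meets the letters $\le k$ and is unchanged. If it later loses an element $\le k$, it cannot regain one. Hence $t_{[k],[k]}$ multiplies the point class by $\prod_{a_p>k}(1+y/\ve_p)$. By Lemma~\ref{lem:loc} it is multiplication by $\lambda_y(\cQ_k^\vee)$.

Pull-back and push-forward along projections of flag varieties send a Schubert class to the class of the preimage and of the image \cite[Theorem 3.3.4]{BK}. So $F_i$ changes the leftmost $i+1$ of a word to $i$, and $E_i$ changes the rightmost $i$ to $i+1$. The result is zero if there is no such letter.

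These operators have the following deformations on any tensor power of $\V$. Let $F_i^\hbar$ be the sum over all ways to change one $i+1$ to $i$, with a factor $\hbar$ for each $i+1$ to its left. Let $E_i^\hbar$ be the sum over all ways to change one $i$ to $i+1$, with a factor $\hbar$ for each $i$ to its right. A check on two factors shows that both commute with $H$; this is Jimbo's duality \cite{Ji}. Therefore they commute with $T(z)$. Moreover $F^\hbar_ie_J=e_{J^{-i}}$ and $E^\hbar_ie_J=e_{J^{+i}}$.

Let $n_i$ be the operator on $\V^{\otimes n}$ counting the letter $i$. The $(I,J)$ entries of the two commutation relations are
\begin{align*}
T_{IJ}F^\hbar_i+T_{I,J^{-i}}\hbar^{n_{i+1}}&=T_{I^{+i},J}+F^\hbar_iT_{IJ}&&\text{if $I^{+i}$ is defined},\\
\hbar\,T_{IJ}E^\hbar_i+T_{I,J^{+i}}&=\hbar^{n_i}T_{I^{-i},J}+E^\hbar_iT_{IJ}&&\text{if $J^{+i}$ is defined}.
\end{align*}
The operator $F^\hbar_i$ raises $\Delta$ by $\one_{i<k}$, and $E^\hbar_i$ lowers it by the same amount. Multiply on the right by $\hbar^{-\Delta}$ and set $\hbar=0$. Then $\hbar^{n_i}$ becomes $\Pi_i$, and we obtain \eqref{eq:recF} and \eqref{eq:recE}. The first determines all $t_{I,[k]}$ from $t_{[k],[k]}$. The second then determines the other columns.
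\end{proof}

The operators $E_i$ and $F_i$ are also part of the action of Hsu's shifted $q=0$ affine algebra \cite{Hsu}.

\section{The reflection algebra}\label{sec:refl}
From now on $X$ has type B, C or D, and $1\le k\le r$. The constructions of this section follow Sklyanin \cite{Sk} and Mezincescu and Nepomechie \cite{MN}. For the passage between the left boundary and its dual, see also Vlaar \cite{Vl}.

\subsection{Boundary matrices}
Define
\[ \Gamma_uv_a=\begin{cases}v_{\bar a}&a\ge\bar a,\\ u\,v_{\bar a}+(1-u)v_a&a<\bar a,\end{cases}
\qquad K_{u,\zeta}(w)=\Gamma_u+\frac{(1-u)w^2+\zeta w}{1-w^2}. \]
Together with the $H_i$, the action of $\Gamma_u$ on the last factor makes a tensor power of $\V$ a sum of permutation modules for the Hecke algebra of type B. The Hecke relations imply the reflection equation \cite{LM}
\begin{equation}\label{eq:RE}
\check R(w/w')K(w)\check R(ww')K(w')=K(w')\check R(ww')K(w)\check R(w/w'),
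\end{equation}
with $K=K_{u,\zeta}$ acting on the second factor. We now allow the rightmost strand, with parameter $w^{-1}$, to be reflected by $K(w)$, after which its parameter is $w$. The operator of a reduced word then depends only on the signed permutation.

Put $w_m=w\hbar^{1-m}$ and $\widehat R(x)=\check R(x)/(1-x)$. Reflecting $k$ strands with parameters $w_1^{-1},\dots,w_k^{-1}$ gives
\begin{equation}\label{eq:fusedK}
\cK_{u,\zeta}(w)=Y_1\cdots Y_k,\qquad Y_m=\widehat R_{k-m+1}(w_mw_1)\cdots\widehat R_{k-1}(w_mw_{m-1})\,K_{u,\zeta}(w_m).
\end{equation}
This preserves $\Lambda$, because a factor $\check R_i(\hbar)$ on the left can be moved to the right, where it becomes $\check R_{k-i}(\hbar)$.

We use the following parameters.
\[ \begin{array}{c|c|c|c|c|c}
&\text{C}&\text{B, $N$ odd}&\text{D, $N$ odd}&\text{B, $N$ even}&\text{D, $N$ even}\\ \hline
(u,\zeta)&(0,0)&(0,1)&(1,0)&(0,1)&(1,0)\\
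u_*&1&\hbar&\hbar&1&1\\
u_\circ&\hbar&1&1&1&1
\end{array} \]
Let $M=\diag(\hbar^{a-o})$. Let $D$ be diagonal, with $D_a=\xi_a^{-1}\hbar^{o-\bar a}$ for $a\le r$ and $D_a=1$ otherwise. The right and left boundary matrices on $\Lambda$ are
\begin{equation}\label{eq:KLR}
K^R=\cK_{u,\zeta}(z),\qquad K^L=u_*^{-k}\hbar^{-\binom k2}\,(MD^{-1})^{\otimes k}\,\cK_{u_*,0}(z^{-1}\hbar^{k-1-N/2})\,D^{\otimes k}.
\end{equation}
Only integer powers of $\hbar$ occur in them.

\subsection{Double-row transfer matrices}
The involution which reverses a word and bars its letters commutes with $H$. Conjugating $L(x)$ by it gives $L'(x):\Lambda\otimes\V\to\V\otimes\Lambda$. Put $T'(z)=L'_n(z\ve_n)\cdots L'_1(z\ve_1)$ and define, on the span of the words of $X$,
\begin{equation}\label{eq:transfer}
\bt_k(y)=\frac{\xi_1\cdots\xi_k}{z^{2n}\,\hbar^{d_1+\dots+d_k}}\ \Tr_\Lambda\bigl(K^L\,T(z)\,K^R\,T'(z)\bigr),\qquad z=-\frac1{\hbar y}.
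\end{equation}
For $k=1$ and an independent variable $z$, we define
\[ (b_{ij}(z))=\frac{1-z^2}{1-uz^2+\zeta z}\ T(z)K^RT'(z)\big|_{\hbar=0}. \]

Let $\Gamma^\circ v_a=\xi_a^{-1}v_{\bar a}$ for $a\le\bar a$, and $\Gamma^\circ v_a=u_\circ\xi_a^{-1}v_{\bar a}+(1-u_\circ)v_a$ for $a>\bar a$. Put $K^\circ(w)=\Gamma^\circ+(1-u_\circ)w^2/(1-w^2)$. This is a diagonal conjugate of the mirror image of $K_{u_\circ,0}(w)$, so it satisfies \eqref{eq:RE} when acting on the first factor. Let $\sigma_0$ invert $\ve_1$, and put
\[ \bs_0^\hbar=\sigma_0K^\circ(\ve_1),\qquad \bs_n^\hbar=\sigma_nK_{u,\zeta}(\ve_n^{-1}), \]
acting on the first and the last site. Both are regular at $\hbar=0$, where they are nonzero scalar multiples of $\br$ and $\bs_n$.

\begin{prop}\label{prop:sym}
The operator $\bt_k(y)$ commutes with $\bs_0^\hbar,\dots,\bs_n^\hbar$.
\end{prop}

\begin{proof}
Up to a $W$-invariant scalar, $TK^RT'$ is the operator of the signed permutation which takes $k$ strands to the right wall and back. This signed permutation commutes with $s_1,\dots,s_n$, and the lengths add. So only $\bs_0^\hbar$ needs an argument.

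Write $\ve=\ve_1$, and let $\sE_{ab}$ be the matrix units. Define $L_{cb},L'_{ba}\in\End\Lambda$ by $L(v_b\otimes e)=\sum_cL_{cb}e\otimes v_c$ and $L'(e\otimes v_a)=\sum_bv_b\otimes L'_{ba}e$. It suffices to show that for every $Y\in\End\Lambda$ independent of $\ve$, the operator
\[ \varphi(Y)=\sum_{a,b,c}\Tr\bigl(K^LL_{cb}(z/\ve)\,Y\,L'_{ba}(z\ve)\bigr)\,\sE_{ca} \]
on the first site commutes with $\bs_0^\hbar$.

\smallskip
\emph{Step 1: the case $k=1$.} Put $x=z^2$ and $\psi(Y)=\Tr_1\bigl((Y\otimes1)\check R(x)\bigr)$. The entries of $\psi(Y)$ are $(1-x)\hbar^{\one_{b<c}}Y_{bc}$ for $b\ne c$, and
\[ \psi(Y)_{cc}=(1-\hbar)\sum_{a<c}Y_{aa}+(1-\hbar x)Y_{cc}+(1-\hbar)x\sum_{a>c}Y_{aa}. \]
We claim that
\begin{equation}\label{eq:psi}
\psi(K^L)=(1-x)K^\circ(z).
\end{equation}
The off-diagonal entries of $K^L$ are $K^L_{\bar cc}=\xi_c^{-1}$ for $c<\bar c$ and $K^L_{\bar cc}=\xi_c^{-1}u_\circ/\hbar$ for $c>\bar c$, as required. If $u_*=1$, the diagonal of $K^L$ is $\sE_{oo}$ in type C and zero otherwise, and \eqref{eq:psi} follows. If $u_*=\hbar$, then
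\[ K^L_{cc}=\hbar^{c-o}\bigl(\beta+\one_{c\ge o}-\hbar^{-1}\one_{c>o}\bigr),\qquad\beta=-\frac{(1-\hbar)x\hbar^{2r}}{1-x\hbar^N}. \]
Then $\psi_{11}=\hbar^{-r}(1-x\hbar^N)\beta+(1-\hbar)x\hbar^r=0$. The relation $\psi_{c+1,c+1}-\psi_{cc}=(1-x)(K^L_{c+1,c+1}-\hbar K^L_{cc})$ now gives $\psi_{cc}=(1-x)\one_{c=o}$. This proves \eqref{eq:psi}.

The map $\psi$ is invertible, since it is so at $x=0$. By symmetry the same holds for the partial trace over the other factor. So on three factors $0,1,2$ we may write $Y_1=\Tr_2(Y'_2\check R_{12}(z^2))$, with $Y'$ independent of $\ve$. By \eqref{eq:YBE} and \eqref{eq:psi},
\begin{align*}
\varphi(Y)&=\Tr_{0,2}\bigl(K^L_0Y'_2\,\check R_{01}(z/\ve)\check R_{12}(z^2)\check R_{01}(z\ve)\bigr)\\
&=(1-z^2)\Tr_2\bigl(Y'_2\,\check R_{12}(z\ve)K^\circ_1(z)\check R_{12}(z/\ve)\bigr).
\end{align*}
This commutes with $\bs_0^\hbar$ by the reflection equation for $K^\circ$.

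\smallskip
\emph{Step 2: crossing symmetry.} For $k=1$ we have
\begin{align*}
L_{cb}(x)&=\delta_{bc}(1-x)\diag_j(\hbar^{\one_{j>b}})+(1-\hbar)x^{\one_{c\le b}}\sE_{bc},\\
L'_{ba}(x)&=\delta_{ab}(1-x)\diag_j(\hbar^{\one_{j<a}})+(1-\hbar)x^{\one_{a\le b}}\sE_{ab}.
\end{align*}
Summing a geometric series gives
\[ \sum_bL'_{ba}(x')ML_{cb}(x)=\hbar(1-x)(1-x')\delta_{ac}M+(1-\hbar)\hbar^{-r}(1-xx'\hbar^N)\sE_{ac}. \]
Put $U(w)=\sum L_{cb}(w/\ve)\otimes\sE_{bc}$, $U'(w)=\sum L'_{ba}(w\ve)\otimes\sE_{ab}$ and $w^*=w^{-1}\hbar^{-N}$. It follows that
\begin{equation}\label{eq:cross}
U'(w)=\gamma(w)\,M\,U(w^*)^{-1}M^{-1},\qquad\gamma(w)=\hbar(1-w\ve)(1-w^*/\ve).
\end{equation}
Let $\mathcal C$ be the ring of transposes of the operators on the first site which commute with $\bs_0^\hbar$. Let $\varkappa(w)$ be $M^{-1}K^L$ for $k=1$ and $z=w$. Step 1 says that $U'(w)M\varkappa(w)U(w)$ lies in $\End\V\otimes\mathcal C$. Equivalently,
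\begin{equation}\label{eq:inC}
\gamma(w)\,U(w^*)^{-1}\varkappa(w)U(w)\in\End\V\otimes\mathcal C.
\end{equation}

\smallskip
\emph{Step 3: general $k$.} Put $z_m=z\hbar^{1-m}$ and $\mathbf U(x_1,\dots,x_k)=U_1(x_1)\cdots U_k(x_k)$, where $U_i$ acts on the $i$th auxiliary factor and on the site. The scalars removed from $L(z/\ve)$ and $L'(z\ve)$ in Lemma~\ref{lem:L} have a $\sigma_0$-invariant product. So it suffices to show that
\[ U'_k(z_k)\cdots U'_1(z_1)\,K^L\,\mathbf U(z_k,\dots,z_1)\in\End\V^{\otimes k}\otimes\mathcal C. \]
By \eqref{eq:cross} this element equals
\[ \prod_m\gamma(z_m)\cdot M^{\otimes k}\,\mathbf U(z_1^*,\dots,z_k^*)^{-1}\,(M^{-1})^{\otimes k}K^L\,\mathbf U(z_k,\dots,z_1). \]
The matrix $D^{\otimes k}$ commutes with all crossings. Hence, up to a scalar independent of $\ve$, the matrix $(M^{-1})^{\otimes k}K^L$ is a product of steps leading from the parameters $(z_k,\dots,z_1)$ to $(z_1^*,\dots,z_k^*)$. Each step is a crossing, or an application of $\varkappa(z_m)$ to the last factor which changes $z_m$ to $z_m^*$.

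Insert $\mathbf U\mathbf U^{-1}$, with the current parameters, between consecutive steps. A crossing is unchanged, by \eqref{eq:YBE}. The step $\varkappa(z_m)$ commutes with $U_1,\dots,U_{k-1}$, so together with $\gamma(z_m)$ it becomes \eqref{eq:inC}. Every factor therefore lies in $\End\V^{\otimes k}\otimes\mathcal C$.
\end{proof}

\section{The limit $\hbar\to0$; proof of the main theorem in types B, C and D}
We write $\ord$ for the order of vanishing at $\hbar=0$, with $y$ fixed. For $A\subseteq[N]$, let $\nu(A)$ be the number of two-element subsets of $A$ with sum at most $N+1$. Let $s(A)$ be the number of $a\in A$ with $a\le\bar a$.

\subsection{Orders of the boundary weights}

\begin{lemma}\label{lem:ord}
Let $\cK_{A'A}$ be the coefficient of $e_{A'}$ in $\cK_{u,\zeta}(w)e_A$, and suppose that $\ord w^{-1}=1+\tau$.
\begin{enumerate}
\item[(a)] The entry vanishes unless $A=C\sqcup P$ and $A'=C\sqcup\bar P$ with $P\cap\bar P=\emptyset$. If $(u,\zeta)=(1,0)$ and $N$ is even, then $|C|$ must be even. Moreover $\cK_{[k],\overline{[k]}}=1$ and $\cK_{\overline{[k]},[k]}=u^k\hbar^{\binom k2}$.
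\item[(b)] Let $(u,\zeta)=(1,0)$. If $\tau\ge-1$, then $\ord\cK_{A'A}\ge\nu(A)$. If $\tau=0$, then $\ord\cK_{A'A}\ge\nu(A)+(s(A)-s(\overline{A'}))_+$.
\item[(c)] Suppose that $(u,\zeta)=(\hbar,0)$ and $\tau\ge-\frac12$, or that $u=\tau=0$ and $\zeta\in\{0,1\}$. Then $\ord\cK_{A'A}\ge\nu(A)+s(A)$. The inequality is strict if $(u,\zeta)=(0,0)$ and $s(A)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand \eqref{eq:fusedK} into configurations of passes and stays, where a pass at a reflection bars the letter.

(a) The number of letters in each pair $\{a,\bar a\}$ is conserved, which gives the first claim. If $(u,\zeta)=(1,0)$ and $N$ is even, each of the $k$ reflections changes the parity of the number of letters exceeding $r$. So $|P|\equiv k\pmod 2$. Finally, a signed permutation changing all $k$ signs has length at least $\binom{k+1}2$. Hence only the configuration without stays contributes to the two extreme entries.

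(b), (c) The \emph{label} of a strand is its letter before it is reflected, and the bar of its letter afterwards. Call a crossing \emph{rising} if its incoming labels have sum at most $N+1$, that is, if its input $(a,c)$ has $a\le c$. Call a reflection rising if its incoming label satisfies $a\le\bar a$. The weights at rising vertices are
\[ \begin{array}{c|c|c}
&\text{pass}&\text{stay}\\ \hline
\text{crossing of strands }m>m'&\hbar&(1-\hbar)/(1-w_mw_{m'})\\
\text{reflection of strand }m&u&(1-u+\zeta w_m)/(1-w_m^2)
\end{array} \]
When $a=c$ or $a=\bar a$, we regard the weight as the sum of these two terms. All other weights have order $\ge0$.

Call a stay at a rising vertex a \emph{defect}. Passes preserve labels, and stays which are not defects decrease them. Mark the vertices which are rising for the initial labels. There are $\nu(A)$ marked crossings and $s(A)$ marked reflections. A marked vertex is a rising pass unless it lies at or after a defect on one of its strands.

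A defect at the crossing of $m>m'$ has order $m+m'+2\tau$. At or after it, on its two strands, there are $m+m'-2$ crossings and one reflection. A defect at the reflection of strand $m$ has exactly $m$ vertices at or after it. It has weight zero in (b), and in (c) its order is at least $2m-1$, $m$ or $2m$, for $(u,\zeta)=(\hbar,0)$, $(0,1)$ or $(0,0)$ respectively.

So in (b) each defect pays for all the marked crossings it affects, and in (c) for all the marked vertices it affects. This gives the bounds $\nu(A)$ and $\nu(A)+s(A)$.

In (b) with $\tau=0$, each defect has a surplus of $2$. The number of labels with $a\le\bar a$ goes from $s(A)$ to $s(\overline{A'})$, and it drops only at defects, by at most $2$ each time. This gives the second bound in (b). For $(u,\zeta)=(0,0)$, each defect has a surplus of at least $1$, and a configuration with a marked reflection and no defect has weight zero.
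\end{proof}

For $K^R$ we have $\tau=0$. For $K^L$ we have $\tau=N/2-k-1$, which is at least $-1$, and at least $-\frac12$ when $N$ is odd. So the lemma applies to both.

\subsection{The diagonal entry}

\begin{prop}\label{prop:entry}
For admissible $k$, the $(\ba^\circ,\ba^\circ)$ entry of $\bt_k(y)$ is $\prod_{p\le d_k}(1+y\ve_p)+O(\hbar)$.
\end{prop}

\begin{proof}
Write $\ba^\circ=a_1\cdots a_n$. A term of this entry is given by the states $A_0,\dots,A_n$ of $T'$, the states $I_n,\dots,I_0$ of $T$, and the intermediate letters $b_p$. At site $p$ the two vertices are $(A_{p-1},a_p)\to(b_p,A_p)$ and $(b_p,I_p)\to(I_{p-1},a_p)$. Conservation of letters and Lemma~\ref{lem:ord}(a) give
\[ I_p=C_p\sqcup P,\qquad A_p=C_p\sqcup\bar P, \]
where $P$ is independent of $p$ and disjoint from $\bar P$.

Distribute the factor $z^{-2n}$ by multiplying each $L(x)$ and $L'(x)$ by $-x^{-1}$. By \eqref{eq:L}, the two vertices at site $p$ then have orders $(A_{p-1})_{\le a_p}$ and $(I_p)_{\ge b_p}$. Also $d_1+\dots+d_k=\sum_p(k+1-a_p)_+$. Using Lemma~\ref{lem:ord}(a), the unique term with $P=[k]$ equals $\prod_{p\le d_k}(1+y\ve_p)+O(\hbar)$. Let $\mathcal E$ be the order of any nonzero term. We show that $\mathcal E\ge0$, with equality only if $P=[k]$.

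\smallskip
\emph{Step 1: particles.} View $C_p$ as the positions of a set of particles. If $b_p\ne a_p$, one particle jumps from $b_p$ to $a_p$. Since $\ba^\circ$ is weakly increasing, only the first jump of a particle can be downward. Call a particle \emph{low} if its final position satisfies $c\le\bar c$, and \emph{high} otherwise. High particles never move. Let $\ell$ and $\ell'$ be the numbers of low and high particles. Put $P^+=P\cap[r]$, $P^-=P\setminus P^+$ and $g=|P^-|$.

A low particle with lowest position $c$ is at $c$ once all sites with $a_p\le c$ have been read. So the lowest positions of the low particles are distinct. Together with $P^+$ they form a set $S$ of size $k-g-\ell'$. Put
\[ \iota=\sum_{x\in S}x-\binom{|S|+1}2\ge0. \]

\smallskip
\emph{Step 2: adding the orders.} Define $\phi(a)=\min(a-1,k)-P_{<a}+\bar P_{\le a}\ge0$. After subtracting $(k+1-a_p)_+$, the order at site $p$ is
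\begin{itemize}
\item at least $\phi(a_p)$, if there is no jump;
\item at least $\phi(a_p)+1$, for an upward jump;
\item exactly $\phi(a_p)-(b_p-a_p)+h_p$, for a downward jump.
\end{itemize}
Here $h_p$ is the number of \emph{holes} jumped over, that is, of integers strictly between $a_p$ and $b_p$ which are not in $I_p$. Let $h$ be the sum of the $h_p$, and let $\upsilon$ be the number of upward jumps.

Every letter of $[r]$ occurs in $\ba^\circ$. So $\sum_p\phi(a_p)=\Phi+\sum_{a=1}^r\phi(a)$, where $\Phi\ge0$ is the contribution of the remaining sites. From the definition,
\[ \sum_{a=1}^r\phi(a)=\sum_{i=1}^k(r-i)-\sum_{x\in P^+}(r-x)+\sum_{x\in P^-}(x-o)+g\,\one_{N\text{ even}}. \]
Let $\nu^*=\binom k2-\nu(I_0)$. Let $\theta=k-s(I_0)$ if $u_*=\hbar$, and $\theta=0$ otherwise. By \eqref{eq:KLR} and Lemma~\ref{lem:ord}, the entry of $K^L$ has order at least
\[ \sum_{c\in C_0}(c-o)-g\,\one_{N\text{ even}}-\nu^*-\theta. \]
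Write the order of the entry of $K^R$ as $\nu(A_n)+e$, so that $e\ge0$.

Now add these orders. The terms $-(b_p-a_p)$ replace the initial positions in $\sum_{C_0}(c-o)$ by the lowest ones. We discard $\sum_{P^-}(x-o)\ge0$ and use
\[ \sum_{i=1}^k(r-i)-\sum_{x\in S}(r-x)=(g+\ell')(r-k)+\binom{g+\ell'}2+\iota. \]
The result is
\begin{equation}\label{eq:main}
\mathcal E\ge\Omega+\Psi+\iota+\upsilon,
\end{equation}
where
\begin{align*}
\Omega&=\binom{g+\ell'}2+\sum_{x\text{ high}}(x-o)+h+\nu(A_n)-\nu^*,\\
\Psi&=(g+\ell')(r-k)+\Phi+e-\ell-\theta.
\end{align*}

\smallskip
\emph{Step 3: $\Omega\ge0$.} The four positive terms of $\Omega$ count the following tokens:
\begin{enumerate}
\item[(T1)] pairs among the elements of $P^-$ and the high particles;
\item[(T2)] pairs $(x,j)$ with $x$ a high particle and $o\le j<x$;
\item[(T3)] pairs of a particle and a hole which it jumps over;
\item[(T4)] pairs in $A_n$ with sum at most $N+1$.
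\end{enumerate}
The number $\nu^*$ counts the pairs in $I_0$ with sum greater than $N+1$. We assign a token to each such pair. We match $I_0$ with $A_n$ by following the particles and barring the elements of $P$.
\begin{itemize}
\item A pair whose members are both high or in $P^-$ gets its token (T1).
\item A pair of two low particles, or of a low particle and an element of $P^-$, or of elements of $P^+$ and $P^-$, gets the matching pair (T4).
\item A pair of $j\in P^+$ and a high particle $x$ gets $(x,\bar\jmath)$ in (T2).
\item In a pair of $j\in P^+$ and a low particle, the particle starts above $\bar\jmath$ and jumps over this hole. The pair gets that token (T3).
\item A pair of a high particle $x$ and a low particle ending at $c$ gets the matching pair (T4) if $c+x\le N+1$. Otherwise it gets $(x,\bar c)$ in (T2).
\end{itemize}
Two elements of $P^+$ have sum less than $N+1$, so the list is complete. The assigned tokens are distinct. Hence $\Omega$ is the number of unused tokens.

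\smallskip
\emph{Step 4: $\Psi\ge g$.} We have $s(A_n)=\ell+g$ and $s(\bar I_n)=\ell'+g$ when $N$ is even; the first equality also holds when $N$ is odd.

In type C, and in type B with $N$ even, we have $\theta=0$ and $e\ge\ell+g$. So $\Psi\ge g$. In type C, moreover, $\Psi>0$ if $\ell>0$.

In types B and D with $N$ odd, we have $\phi(o)=\ell+\ell'+2g$. In type B the letter $o$ occurs in $\ba^\circ$ and $e\ge\ell$. In type D it occurs at least twice. Also $\theta$ is $g$ plus the number of particles starting above $o$. In both types we get
\begin{equation}\label{eq:odd}
\Psi\ge g+\#\{c\in C_0:c\le o\}.
\end{equation}

In type D with $N$ even, we have $\theta=0$ and $e\ge(\ell-\ell')_+$. This gives $\Psi\ge g$ if $k<r$. If $k=r$, admissibility says that the letter $r$ occurs at least twice. Then $\Phi\ge\phi(r)\ge\ell+\ell'+2g-1$, so $\Psi\ge\max(\ell,\ell')+2g-1$. This is at least $g$ unless $\ell=\ell'=g=0$, and in that case $\Psi\ge0$ is clear.

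\smallskip
\emph{Step 5: equality.} We now have $\mathcal E\ge0$. Suppose that $\mathcal E=0$. Then $g=\iota=\upsilon=\Psi=0$ and every token is used. In particular $S=[k-\ell']$, and the low particles end in $S$. If there are no particles, then $P=[k]$, as wanted. Assume that there are some.

Let $N$ be odd. A high particle $x$ leaves the token $(x,o)$ unused, so all particles are low. In type C this contradicts $\Psi=0$. In types B and D, all particles start above $o$, by \eqref{eq:odd}, and end below $o$. They jump over the hole $o$, which gives an unused token.

Let $N$ be even, so that $o=\bar r$. By Lemma~\ref{lem:ord}(a) for $K^L$, the number of particles is even. Suppose first that $\ell'>0$. Then $r\notin S$, and a high particle $x>o$ would leave $(x,o)$ unused. So there is exactly one high particle, at $o$, and there are low particles. Each of them forms a token (T4) with the high one, which is used only if the low particle starts above $r$. But then they all jump over the hole $r$, which gives an unused token.

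Suppose finally that $\ell'=0$, so $\ell\ge2$. All tokens (T4) are used, so any two initial positions have sum greater than $N+1$. Let $j=\max([r]\setminus P)$. No particle ever lies strictly between $j$ and $\bar\jmath$, so some particle starts above $\bar\jmath$. If $\bar\jmath\notin C_0$, this particle jumps over the hole $\bar\jmath$. If $\bar\jmath\in C_0$, all particles start above $j$, and the one which ends lowest jumps over $j$ while it is still a hole. Neither $j$ nor $\bar\jmath$ lies in $\bar P$, so in both cases a token is unused. This contradiction ends the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:BCD}(1)]
Write $\bt_k(y)=\hbar^m(\Theta+O(\hbar))$ with $\Theta\ne0$. By Proposition~\ref{prop:sym}, $\Theta$ commutes with $W$ and $\br$. If $X$ has two components, they are distinguished by the parity of the number of letters exceeding $r$. Each of $K^L$ and $K^R$ changes this parity by $k$, so $\Theta$ preserves the components.

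By Proposition~\ref{prop:rigid}, the $(\ba^\circ,\ba^\circ)$ entry of $\Theta$ is nonzero. Proposition~\ref{prop:entry} then gives $m=0$, and shows that this entry is the restriction of $\lambda_y(\cS_k)$ to the base point. Proposition~\ref{prop:rigid} now gives $\Theta=\lambda_y(\cS_k)\star{}$.
\end{proof}

The next argument adapts to Schubert classes the idea of obtaining $R$-matrices from attracting sets \cite{MO}.

\begin{proof}[Proof of Theorem~\ref{thm:BCD}(2)]
Regard the added vector of weight $z$ as a site $0$ to the left of the others. The $i$th copy of $\cX_n$ contains the fixed points whose word begins with $i$. Let $\bs$ be the left action of the sign change at site $0$. Writing it as a product of simple reflections gives
\[ \bs(v_j\otimes\kappa)=\sum_iv_i\otimes b_{ij}(z)\kappa\qquad(\kappa\in\K_\T(\cX_n)). \]
Over each flag variety, $\pi_i$ is a $G$-homogeneous fibre bundle. Its fibre over a point is the closure of the attracting set of that point. It suffices to prove two identities between $W$-equivariant maps.

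The first is $\bs(v_j\otimes\kappa)=\mu_{\bar\jmath*}\pi_{\bar\jmath}^*\kappa$. By Lemma~\ref{lem:loc} we may take $\kappa$ to be the class of a $B^-$-fixed point. Then $v_j\otimes\kappa$ is the class of the closure of the repelling set of this point in the $j$th copy. The sign change carries it to the closure of the attracting set of the same point in the $\bar\jmath$th copy, as required.

The second is that $\widehat\kappa=\sum_iv_i\otimes\kappa_i$ implies $\kappa_i=\pi_{i*}([\mathcal I_i]\cdot\mu_i^*\widehat\kappa)$. By Lemma~\ref{lem:loc} we may restrict to a base point $\ba^\circ$. The left side becomes the coefficient of $\cO_{i\ba^\circ}$ in $\widehat\kappa$. The fibre of $\pi_i$ is the Schubert variety of $i\ba^\circ$ for the standard Borel subgroup. So the right side becomes the pairing of $\widehat\kappa$ with the ideal sheaf of the boundary of this variety. These ideal sheaves form the basis dual to the Schubert basis \cite{GrK}, and the two sides agree.
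\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bethe}]
Modulo $q$ the ring is a product of copies of $\mathrm{Frac}(\K_\T(\mathrm{pt}))$, indexed by the fixed points. Its primitive idempotents lift uniquely, and the lifts are eigenvectors of all quantum multiplications. The classes in part (1) of the two theorems separate the fixed points of $G/P$, so the joint eigenvalues are distinct. The pairing of an idempotent with $1$ is a unit, because modulo $q$ it is an inverse Euler class. Dividing by it defines $\mathbf e_\ba^q$. By the Frobenius property, $\kappa\star\mathbf e^q_\ba=(\kappa,\mathbf e^q_\ba)\,\mathbf e^q_\ba$, and the remaining claims follow.
\end{proof}

\appendix
\section{Two examples}
Take $\mathrm{Fl}(1,2;3)$, $k=2$ and the word $132$. The weights \eqref{eq:weights} allow two configurations with $I=\{1,2\}$, two with $I=\{1,3\}$ and none with $I=\{2,3\}$. Their sum is
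\[ \lambda_y(\cQ_2^\vee)\star\cO_{132}=\Bigl(1+\frac y{\ve_2}\Bigr)\cO_{132}-\frac y{\ve_2}\bigl(\cO_{312}+q_2\cO_{123}-q_2\cO_{213}\bigr). \]

Next take the three-dimensional quadric, of type $B_2$ with $r=d_1=1$ and $N=3$. The words $12$, $21$, $23$, $32$ label the quadric, a hyperplane section, a line and a point. Here $K^L$ has a pole at $\hbar=0$. Set $\ve_1=\ve_2=1$. Expanding \eqref{eq:transfer}, one finds that the coefficient of $q=\xi_1$ at $\hbar=0$ sends $v_{23}$ to $-y(v_{12}-v_{21})$ and $v_{32}$ to $-y\,v_{21}$. Since $\cS_1=1-\cO_{21}$, these are the quantum terms in
\[ \cO_{21}\star\cO_{23}=\cO_{32}+q-q\,\cO_{21},\qquad\cO_{21}\star\cO_{32}=q\,\cO_{21}. \]

\end{document}
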